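\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wo}{\mathbf{w}}
\newcommand{\ws}{\mathbf{w}^{*}}
\newcommand{\fu}{\mathfrak{u}}
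\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dLP}{\mathsf{d}}
\newcommand{\Cl}{\mathcal{C}^{1,1}_{\mathrm{loc}}}
\newcommand{\HH}{$(\mathbf{H})$}
\newcommand{\Hinf}{$(\mathbf{H}\infty)$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title[Regularity and stability of mean field optimal controls]{Regularity and closed-loop stability of mean field optimal controls without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider deterministic control-affine mean field problems with $C^{1,1}$ data and a strongly convex control cost, on an arbitrary time horizon. We prove that every optimal control is $\frac13$-H\"older continuous on the support of the optimal curve at positive times, and that the same estimate holds for finite particle systems, uniformly in their size. If the initial density is bounded, the control extends to a feedback, in general discontinuous, for which the optimal curve is the unique solution of the nonlocal continuity equation and is stable in the sense of Dobrushin. Applied to finitely many agents, this feedback is nearly optimal with the rate of a Lipschitz control. The exponent $\frac13$ is sharp, and uniqueness can fail for densities in $L^p$, for any $p<\infty$.
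\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

Mean field optimal control replaces a problem for many interacting agents by a single problem for their distribution. The replacement is useful to the extent that a control law computed on the limit model can be handed back to the agents. This is usually regarded as a question of regularity. A Lipschitz feedback generates a well-posed equation, and Dobrushin's estimate~\cite{Dob} transfers its performance to finite systems. For a Borel feedback no such principle is available.

The problem we study is
\begin{equation}
\label{e:pb-intro}
\min_{\omega}\ \int_0^T L(\psi_t)\di t+\int_0^T\!\!\int_{\R^d}\phi(\omega(t,x))\di\psi_t(x)\di t+G(\psi_T),
\end{equation}
where $\omega$ takes values in a compact convex set and $\psi$ solves
\begin{equation}
\label{e:eq-intro}
\partial_t\psi_t+\dv\big((v(x,\psi_t)+h(x,\psi_t)\omega(t,x))\psi_t\big)=0 .
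\end{equation}
Existence of minimizers and their derivation from particle problems are known in the class of Borel controls~\cite{FLOS,CLOS,AAMS}. Part of the literature instead imposes spatial regularity as a constraint, see e.g.~\cite{FS,BR19}. Bonnet and Rossi~\cite{BR21} asked whether regularity can be a consequence of optimality. They constructed Lipschitz minimizers under a coercivity condition, which holds when the convexity constant of $\phi$ exceeds a threshold depending on $T$ and on the other data. Below the threshold there may be no Lipschitz minimizer~\cite{BRvar}. Motivated by this obstruction, Almi, Durastanti and Solombrino~\cite{ADS} obtained a first order condition for limits of discrete optimal controls which requires no continuity in space. A Lagrangian approach to such conditions is in~\cite{AK}. Two questions raised in~\cite{BR21,ADS} are not settled by these results. How irregular can an optimal control be when coercivity fails? Can it still be used as a feedback for finite systems?

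The purpose of this paper is to answer both questions. We assume that the data have locally Lipschitz first derivatives and that $\phi$ is strongly convex, with an arbitrarily small constant. No convexity of $L$ and $G$, smallness of $T$, or uniqueness of the minimizer is required, and the matrix $h$ may have any rank.

In Theorem~\ref{t:reg} we prove that, for every compactly supported initial measure, every optimal pair $(\Psi,\wo)$ satisfies
\[
|\wo(t,x)-\wo(t,y)|\le C\Big(\frac{|x-y|}{t}\Big)^{1/3}\qquad\text{for }t>0,\quad x,y\in\supp(\Psi_t).
\]
The optimal controls of the $N$-particle problems satisfy the same bound, with $C$ independent of $N$. Neither the exponent nor the dependence on $t$ can be improved.

H\"older continuity is too weak to give uniqueness for~\eqref{e:eq-intro}. Our main result, Theorem~\ref{t:main}, shows that optimality gives it nonetheless. The control has an extension $\ws$ to the whole space, in general discontinuous, such that, if $\Psi_0$ has a bounded density, every measure solution $\psi$ of the \emph{nonlocal} equation~\eqref{e:eq-intro} with $\omega=\ws$ satisfies
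\[
\sup_t W_1(\psi_t,\Psi_t)\le C\,\dLP(\psi_0,\Psi_0),
\]
where $\dLP$ is equivalent to the L\'evy--Prokhorov distance. If $N$ interacting agents each apply $\ws$ to their own state, updating the control at intervals of length $\tau$, their cost exceeds the $N$-particle minimum by at most $C(W_1(\psi_0^N,\Psi_0)+\tau^2)$. For independent initial states, chaos propagates at rate $N^{-1/2}+\tau$ (Theorem~\ref{t:part}). For the selective controls of~\cite{AAMS,ADS} we deduce that there is no Lavrentiev gap between Lipschitz and Borel controls (Corollary~\ref{c:lav}). The bound on the density is sharp in the Lebesgue scale: for every $p<\infty$ we give an example with an $L^p$ density in which the closed-loop equation has two solutions.

Several ingredients are classical. We linearize the problem into one for a single agent, as in potential mean field games~\cite{LL,BC}, and use the semiconcavity of its value function $V$, see~\cite{CS}. Sampling a discontinuous feedback is also standard~\cite{CLSS}. For Tonelli Lagrangians, Lipschitz regularity at intermediate times goes back to Mather~\cite{Mat,BB}. Theorem~\ref{t:reg} is a counterpart of this principle for systems in which control constraints or a degenerate $h$ prevent one from joining two nearby trajectories. In first order mean field games, uniqueness for the \emph{linear} continuity equation driven by an optimal feedback is known to follow from the almost everywhere uniqueness of optimal trajectories, see~\cite{CH,FiS}. That argument is qualitative, whereas in~\eqref{e:eq-intro} any deviation of the population perturbs the dynamics of every agent, so that a linear bound is needed to apply Gr\"onwall's lemma. The theories of rough flows do not seem to provide one. As discussed in~\cite{LS}, optimal velocity fields are $BV$ with a possibly singular divergence, so they fall outside~\cite{Amb}, and they satisfy the one-sided Lipschitz condition of~\cite{BJM,LS} only for special Hamiltonians. We also mention the nearly optimal feedbacks of~\cite{AV}, which depend on the whole current distribution, and the smooth approximations of single-agent feedbacks in~\cite{KV}.

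The main new step is Lemma~\ref{l:key}. It says that an agent who starts near $x$ and uses $\ws$ under a disturbance of size $\eps$ stays close to the optimal trajectory from $x$. The error is controlled by $\eps$ and by the second differences of $V(0,\cdot)$ at $x$, at a scale \emph{proportional to} $\eps$. To prove it, we follow the control actually used up to some time, continue optimally, and regard the result as a competitor at time zero. The second differences are then averaged over $x$, by an estimate akin to those used in~\cite{CDM} for optimal transport maps.

Section~\ref{s:prelim} contains preliminaries. The results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}. The two examples showing sharpness are in Section~\ref{s:sharp}.

\section{Preliminaries and notation}
\label{s:prelim}

We write $B_R$ for the closed ball of $\R^d$ with center $0$ and radius $R$, $\mathcal L^d$ for the Lebesgue measure, and $\cP_c(\R^d)$ for the compactly supported probability measures. The first moment of $\psi$ is $m_1(\psi)$, the set of transport plans between $\mu$ and $\nu$ is $\Gamma(\mu,\nu)$, and $W_p$ is the Wasserstein distance of order $p\in[1,\infty]$. Spaces of measures are endowed with $W_1$. We also use
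\[
\dLP(\mu,\nu):=\inf\big\{\theta+\gamma(\{|x-y|>\theta\}):\ \theta>0,\ \gamma\in\Gamma(\mu,\nu)\big\}.
\]
By Strassen's theorem this is the L\'evy--Prokhorov distance up to a factor $2$. Clearly $\dLP\le W_\infty$, and $\dLP\le2\sqrt{W_1}$ by Markov's inequality.

\begin{definition}
\label{d:class}
A map $F\colon\R^d\times\cP_c(\R^d)\to\R$ is of class $\Cl$ if it is differentiable in $x$ and there is a function $\partial_\psi F(x,\psi,z)$, differentiable in $z\in\R^d$ and vanishing at $z=0$, with the following properties. For all $x,\psi,\psi'$,
\begin{equation}
\label{e:flat}
F(x,\psi')-F(x,\psi)=\int_0^1\!\!\int_{\R^d}\partial_\psi F\big(x,\psi+\theta(\psi'-\psi),z\big)\di(\psi'-\psi)(z)\di\theta ,
\end{equation}
and $F$, $\nabla_xF$, $\nabla_z\partial_\psi F$ are Lipschitz on $B_R\times\cP(B_R)\times B_R$ for every $R$. Vector and matrix valued maps are treated componentwise.
\end{definition}

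The map $\nabla_z\partial_\psi F$ is the Wasserstein differential. The class contains $\int k(x,z)\di\psi(z)$ for every $k\in C^{1,1}_{\rm loc}$, and is closed under composition with $C^{1,1}_{\rm loc}$ functions. By Kantorovich duality, for $x,y\in B_R$ and $\psi,\psi'\in\cP(B_R)$ we have
\begin{align}
\Big|F(x,\psi')-F(x,\psi)-\int\partial_\psi F(x,\psi,z)\di(\psi'-\psi)(z)\Big|&\le C_R\,W_1(\psi,\psi')^2,\label{e:tay1}\\
|F(x,\psi')-F(x,\psi)-F(y,\psi')+F(y,\psi)|&\le C_R\,|x-y|\,W_1(\psi,\psi').\label{e:tay2}
\end{align}

Next we record an elementary property of semiconcave functions. Finer estimates of this type can be found in~\cite{CDM}.

\begin{lemma}
\label{l:sc}
Let $R,A>0$. Assume that, on $B_{R+2+\sqrt d}$, the function $V$ is $A$-Lipschitz and $A|x|^2-V$ is convex. For $r\in(0,1]$ and $x\in B_R$ set
\begin{equation}
\label{e:kappa}
\kappa_r(x):=\frac1r\max_{|z|\le r}\big(2V(x)-V(x+z)-V(x-z)\big)\in[0,2A].
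\end{equation}
Then $\int_{B_R}\kappa_r\di x\le Cr$ and $|D^2V|(B_{R+1})\le C$, where $C=C(d,R,A)$.
\end{lemma}

\begin{proof}
Let $\chi:=A|x|^2-V+V(0)$ and $S_x(z):=\chi(x+z)+\chi(x-z)-2\chi(x)$. For $x\in B_{R+2}$ the function $S_x$ is convex, even and nonnegative on $B_{\sqrt d}$. The ball $B_r$ lies in the convex hull of the points $\pm z_i$, where $z_i:=r\sqrt d\,e_i$. Hence $r\kappa_r(x)\le\max_{B_r}S_x\le\sum_iS_x(z_i)$. Take a smooth $\vartheta\ge0$, supported in $B_{R+2}$ and equal to $1$ on $B_{R+1}$. Then
\[
\int_{B_R}S_x(z_i)\di x\le\int\chi(x)\big(\vartheta(x+z_i)+\vartheta(x-z_i)-2\vartheta(x)\big)\di x\le Cr^2 .
\]
Finally, $D^2\chi$ is a positive semidefinite measure, so its mass on $B_{R+1}$ is controlled by $\int\chi\,\Delta\vartheta\di x\le C$.
\end{proof}

By a solution to a continuity equation we mean a distributional solution which is a narrowly continuous curve of probability measures with uniformly bounded supports. We shall use the superposition principle~\cite[Theorem 8.2.1]{AGS}: if $\psi$ solves $\partial_t\psi_t+\dv(b\psi_t)=0$ with $b$ Borel and locally bounded, then there is a probability measure on $C([0,T];\R^d)$, concentrated on integral curves of $b$, whose time marginals are the measures $\psi_t$.

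\section{Assumptions and main results}
\label{s:main}

We fix $T>0$ and make the following assumptions on controls, initial data, dynamics and costs.

\begin{tcolorbox}
$$(\mathbf{HI})$$
The set $K\subset\R^n$ is nonempty, compact and convex, and $\K:=L^1([0,T];K)$. A radius $R_0>0$ and a measure $\hat\Psi_0\in\cP(B_{R_0})$ are fixed. All initial states considered below lie in $B_{R_0}$.
\end{tcolorbox}

\begin{tcolorbox}
$$(\mathbf{H}v,h)$$
The maps $v\colon\R^d\times\cP_c(\R^d)\to\R^d$ and $h\colon\R^d\times\cP_c(\R^d)\to\R^{d\times n}$ are of class $\Cl$. The map $h$ is bounded, and $|v(x,\psi)|\le M_v(1+|x|+m_1(\psi))$ for some $M_v>0$.
\end{tcolorbox}

\begin{tcolorbox}
$$(\mathbf{H}L,\phi)$$
The functionals $L,G\colon\cP_c(\R^d)\to\R$ are of class $\Cl$. For some $\lambda>0$, the function $\phi\colon\R^n\to\R$ is such that $\phi-\frac\lambda2|\cdot|^2$ is convex.
\end{tcolorbox}

We refer to these together as \HH. Compared with~\cite{ADS}, the differentials are locally Lipschitz instead of continuous, and $\phi$ is strongly instead of strictly convex. Compared with~\cite{BR21}, there is no lower bound on $\lambda$. For the closed-loop results we also need a bounded density.

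\begin{tcolorbox}
$$(\mathbf{H}\infty)$$
There is $A_\infty>0$ such that $\hat\Psi_0\le A_\infty\mathcal L^d$.
\end{tcolorbox}

The letter $C$ denotes constants depending only on $T,K,R_0,v,h,L,G,\phi$, and on $A_\infty$ when \Hinf\ is assumed. We set $f(x,\psi,u):=v(x,\psi)+h(x,\psi)u$.

The $N$-particle problem consists in minimizing over $\boldsymbol u\in\K^N$
\begin{equation}
\label{e:PN}
\cF_N(\boldsymbol x,\boldsymbol u):=\int_0^T\Big(L(\psi^N_t)+\frac1N\sum_{i=1}^N\phi(u_i(t))\Big)\di t+G(\psi^N_T),\qquad \dot x_i=f(x_i,\psi^N_t,u_i),
\end{equation}
where $\psi^N_t:=\frac1N\sum_i\delta_{x_i(t)}$ and the initial states are given. The mean field problem consists in minimizing
\begin{equation}
\label{e:P}
\cF(\psi,\omega):=\int_0^T\Big(L(\psi_t)+\int_{\R^d}\phi(\omega(t,x))\di\psi_t(x)\Big)\di t+G(\psi_T)
\end{equation}
among Borel maps $\omega\colon[0,T]\times\R^d\to K$ and solutions $\psi$ of
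\begin{equation}
\label{e:CE}
\partial_t\psi_t+\dv\big(f(x,\psi_t,\omega(t,x))\psi_t\big)=0,\qquad\psi_0=\hat\Psi_0 .
\end{equation}
We refer to~\cite{FLOS,CLOS,AAMS} for existence. Our results concern arbitrary minimizers.

It is convenient to treat both problems in Lagrangian form, as in~\cite{CLOS}. A \emph{process} on a probability space $(\Omega,\PP)$ is a pair $(Y,U)$ of jointly measurable maps on $[0,T]\times\Omega$, with $Y$ bounded, $Y_0\in B_{R_0}$, $U_t\in K$ and
\[
\dot Y_t=f(Y_t,\psi_t,U_t),\qquad\psi_t:=\text{law of }Y_t .
\]
Its cost is $\cJ(Y,U):=\int_0^T(L(\psi_t)+\E\phi(U_t))\di t+G(\psi_T)$. By Picard iteration and Gr\"onwall's lemma, $Y_0$ and $U$ determine $Y$, all processes take values in a fixed ball $B_R$, and any two processes on the same space satisfy
\begin{equation}
\label{e:open}
\E\sup_t|Y_t-Y'_t|+|\cJ(Y,U)-\cJ(Y',U')|\le C\,\E\big[|Y_0-Y'_0|+\|U-U'\|_{L^1}\big].
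\end{equation}
Problem~\eqref{e:PN} is the case $\Omega=\{1,\dots,N\}$ with the uniform measure. By superposition, every admissible pair $(\psi,\omega)$ comes from a process with $U_t=\omega(t,Y_t)$, which has the same cost. Conversely, a process with initial law $\hat\Psi_0$ gives an admissible pair through $\omega(t,x):=\E[U_t\,|\,Y_t=x]$, and $\cF(\psi,\omega)\le\cJ(Y,U)$ by Jensen's inequality.

We now construct the feedback. Let $(X,U^*)$ be a process with laws $\Psi_t$. Its costate is the unique bounded solution $P$ of the linear backward system
\begin{gather}
\dot P_t=-\nabla_xf(X_t,\Psi_t,U^*_t)^\top P_t-\nabla\ell(t,X_t),\qquad P_T=\nabla g(X_T),\label{e:costate}\\
\ell(t,z):=\partial_\psi L(\Psi_t,z)+\E\big\langle P_t,\partial_\psi v(X_t,\Psi_t,z)+\partial_\psi h(X_t,\Psi_t,z)U^*_t\big\rangle,\qquad g(z):=\partial_\psi G(\Psi_T,z).\nonumber
\end{gather}
Up to a sign, this is the Lagrangian form of the adjoint equation in~\cite{ADS}. For $a\in\K$ set
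\begin{equation}
\label{e:Ja}
J_a(t,x):=\int_t^T\big(\ell(s,\xi(s))+\phi(a(s))\big)\di s+g(\xi(T)),\qquad\dot\xi=f(\xi,\Psi_s,a),\quad\xi(t)=x .
\end{equation}
We call $\xi$ the trajectory of $a$ through $(t,x)$. Let $V(t,x):=\min_{a\in\K}J_a(t,x)$, and let $\cO(t,x)$ be the set of minimizers. In Lemma~\ref{l:frozen} we check that there is a Borel map $\fp$ such that
\begin{equation}
\label{e:sel}
\fp(t,x)\in\{\nabla J_a(t,x):\ a\in\cO(t,x)\}\qquad\text{for every }(t,x)\in[0,T]\times\R^d .
\end{equation}
Since $J_a\ge V$, we have $\fp=\nabla V$ wherever $V(t,\cdot)$ is differentiable. Finally, define
\begin{equation}
\label{e:feedback}
\begin{gathered}
\Theta(\zeta):=\argmax_{u\in K}\{\langle\zeta,u\rangle-\phi(u)\},\qquad\fu(t,x,p):=\Theta\big(-h(x,\Psi_t)^\top p\big),\\
\ws(t,x):=\fu(t,x,\fp(t,x)).
\end{gathered}
\end{equation}

In the following statements $(\Psi,\wo)$ is any solution to~\eqref{e:P}--\eqref{e:CE}, $(X,U^*)$ is any process obtained from it by superposition, and $\ws$ is given by~\eqref{e:feedback} for any choice of $\fp$. We also write $\Psi$ for the measure $\Psi_t\otimes\mathrm dt$. The first result requires nothing of the initial measure.

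\begin{theorem}
\label{t:reg}
Assume \HH. Then the following hold.
\begin{itemize}
\item[$(a)$] We have $\wo=\ws$ $\Psi$-almost everywhere. For $0<s\le t\le T$, $x\in\supp(\Psi_t)$ and $y\in\supp(\Psi_s)$,
\begin{equation}
\label{e:holder}
|\ws(t,x)-\ws(s,y)|\le C\Big(\frac{|x-y|+t-s}{t}\Big)^{1/3}.
\end{equation}
\item[$(b)$] Let $(\boldsymbol x^N,\boldsymbol u^N)$ be optimal for~\eqref{e:PN}. The controls have Lipschitz representatives, and for all $i,j$ and $0<s\le t\le T$,
\[
|u^N_i(t)-u^N_j(s)|\le C\Big(\frac{|x^N_i(t)-x^N_j(s)|+t-s}{t}\Big)^{1/3}.
\]
\item[$(c)$] Suppose that, for a sequence of such pairs, $\frac1N\sum_i\delta_{x^N_i(t)}\otimes\mathrm dt$ and $\frac1N\sum_iu^N_i(t)\delta_{x^N_i(t)}\otimes\mathrm dt$ converge weakly* to $\Psi$ and $\wo\Psi$. Then there is a continuous $\bar\wo\colon(0,T]\times\R^d\to K$, equal to $\wo$ $\Psi$-almost everywhere, such that along a subsequence
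\[
\max_i|u^N_i(t)-\bar\wo(t,x^N_i(t))|\to0\qquad\text{locally uniformly in }(0,T].
\]
\end{itemize}
\end{theorem}

The convergence assumed in $(c)$ is the one provided by the variational limit, see~\cite[Proposition 3.2]{ADS}. Thus, under \HH, the controls considered in~\cite{ADS} are continuous at positive times, and the discrete controls approach them uniformly.

Our main result concerns the closed-loop equation
\begin{equation}
\label{e:closed}
\partial_t\psi_t+\dv\big((v(x,\psi_t)+h(x,\psi_t)\ws(t,x))\psi_t\big)=0 .
\end{equation}
The fields $v$ and $h$ are evaluated on the unknown $\psi$. Since $\ws$ is defined at every point, the equation makes sense for singular measures too.

\begin{theorem}
\label{t:main}
Assume \HH\ and \Hinf. Let $\psi$ be a solution to~\eqref{e:closed} on an interval $[0,T']\subseteq[0,T]$, with $\psi_0\in\cP(B_{R_0})$. Then
\begin{equation}
\label{e:dob}
\sup_{t\le T'}W_1(\psi_t,\Psi_t)\le C\,\dLP(\psi_0,\hat\Psi_0).
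\end{equation}
In particular, $\Psi$ is the only solution to~\eqref{e:closed} starting from $\hat\Psi_0$. If $T'=T$, we also have
\begin{equation}
\label{e:cost}
|\cF(\psi,\ws)-\cF(\Psi,\wo)|\le C\,W_1(\psi_0,\hat\Psi_0).
\end{equation}
\end{theorem}

We do not claim that~\eqref{e:closed} has a solution for every initial measure. For finite systems we use the sample-and-hold implementation, for which existence is not an issue. Given $\tau\in(0,T]$, let $\sigma(t):=\tau\lfloor t/\tau\rfloor$ for $t<T$ and $\sigma(T):=T$. For $\tau=0$ we put $\sigma(t):=t$. If $\tau>0$, the system
\begin{equation}
\label{e:sampled}
\dot y_i=f(y_i,\psi^N_t,u_i),\qquad u_i(t):=\ws\big(\sigma(t),y_i(\sigma(t))\big),\qquad\psi^N_t:=\frac1N\sum_{i=1}^N\delta_{y_i(t)}
\end{equation}
has exactly one solution for each initial datum.

\begin{theorem}
\label{t:part}
Assume \HH\ and \Hinf. Let $N\ge1$, $\tau\in(0,T]$, and let $(\boldsymbol y,\boldsymbol u)$ solve~\eqref{e:sampled}.
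\begin{itemize}
\item[$(a)$] For arbitrary initial states, $\sup_tW_1(\psi^N_t,\Psi_t)\le C\big(\dLP(\psi^N_0,\hat\Psi_0)+\tau\big)$ and
\[
\cF_N(\boldsymbol y,\boldsymbol u)\le\inf\cF_N+C\big(W_1(\psi^N_0,\hat\Psi_0)+\tau^2\big),
\]
where the infimum is over all controls in $\K^N$, with the same initial states.
\item[$(b)$] If $X^1,\dots,X^N$ are independent copies of $X$ and $y_i(0)=X^i_0$, then
\[
\E\Big[\frac1N\sum_{i=1}^N\sup_{t\le T}|y_i(t)-X^i_t|\Big]\le C\big(N^{-1/2}+\tau\big).
\]
\end{itemize}
\end{theorem}

For selective controls we can also bound the price of imposing Lipschitz regularity.

\begin{corollary}
\label{c:lav}
Assume \HH\ and \Hinf, with $n=d$ and $h=\alpha\,\mathrm{Id}$ for a scalar function $\alpha\ge0$. For every $\Lambda>0$ there is an admissible pair $(\psi,\omega)$ such that $\omega(t,\cdot)$ is $\Lambda$-Lipschitz for every $t$ and $\cF(\psi,\omega)\le\cF(\Psi,\wo)+C/\Lambda$.
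\end{corollary}

\begin{remark}
Since $h$ may be degenerate and $K$ may have empty interior, the results cover second order models with controlled acceleration. They also cover multi-population models such as those of~\cite[Section 5]{ADS}, whose state space is invariant under all controls, provided the data extend to its affine hull so that \HH\ holds. In that case \Hinf\ refers to the Lebesgue measure of the affine hull.
\end{remark}

\subsection{Comparison with the Cauchy--Lipschitz theory for regular controls}
\label{s:compar}

A Lipschitz optimal control, when it exists, gives~\eqref{e:cost} and gives~\eqref{e:dob} with $W_1$ in place of $\dLP$. Thus the only loss in Theorem~\ref{t:main} is the distance on the right-hand side of~\eqref{e:dob}. This loss is unavoidable, as we see on the variance maximization problem of~\cite{BR21,BRvar}, also discussed in~\cite[Section 3.1]{ADS}. Take $d=n=1$ and
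\[
v=0,\quad h=1,\quad K=[-1,1],\quad\phi(u)=\tfrac\lambda2u^2,\quad L=0,\quad G=-\tfrac12\mathrm{Var},
\]
with $0<\lambda\le T$ and $\hat\Psi_0$ uniform on $[-1,1]$. Here there is no Lipschitz minimizer~\cite{BRvar}.

We have $G(\psi)\ge-\frac12\int x^2\di\psi$, with equality for centered measures. With this terminal cost, an agent who starts at $x$ and moves by $z\in[-T,T]$ pays at least $\frac{\lambda}{2T}z^2-\frac12(x+z)^2$, which is smallest for $z=T\sgn x$. Hence $X_t=X_0+t\sgn X_0$ is optimal, $\ell=0$ and $g(z)=-z^2/2$. The feedback satisfies $\ws(t,x)=\sgn x$ for $|x|\ge t>0$.

The points $\pm t$ belong to $\supp(\Psi_t)$, so the factor $t^{-1/3}$ in~\eqref{e:holder} is optimal. Next, let $\psi_0$ be obtained from $\hat\Psi_0$ by reflecting the mass of $(-\delta,0)$ onto $(0,\delta)$. Then $W_1(\psi_0,\hat\Psi_0)=\delta^2/2$. The image of $\psi_0$ under $x\mapsto x+t\sgn x$ solves~\eqref{e:closed} and has barycenter $\delta^2/2+t\delta$. So the bound $C\,W_1(\psi_0,\hat\Psi_0)^{1/2}$, which follows from~\eqref{e:dob}, has the best possible exponent.

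\section{Proof of the results}
\label{s:proofs}

We assume \HH\ throughout this section. All curves below solve equations with linear growth and meet a ball of radius $C$. They therefore stay in a ball of radius $C$, on which we use the local bounds on the data without further mention.

Adding the inequalities which express the maximality of $\Theta(\zeta)$ and $\Theta(\zeta')$ gives
\begin{equation}
\label{e:mono}
\langle\zeta-\zeta',\Theta(\zeta)-\Theta(\zeta')\rangle\ge\lambda|\Theta(\zeta)-\Theta(\zeta')|^2 .
\end{equation}
So $\Theta$ is $\lambda^{-1}$-Lipschitz. As $t\mapsto\Psi_t$ is Lipschitz, $\fu$ is locally Lipschitz in $(t,x,p)$. Using first the maximality of $\Theta(\zeta)$ and then that of $u=\Theta(\zeta')$, we also get, for every $b\in K$,
\begin{equation}
\label{e:gap}
\phi(u)-\phi(b)-\langle\zeta,u-b\rangle\le\langle\zeta-\zeta',\Theta(\zeta)-\Theta(\zeta')\rangle\le\lambda^{-1}|\zeta-\zeta'|^2 .
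\end{equation}

In the first three lemmas $(X,U^*)$ is an arbitrary process, and the constants do not depend on it. We begin with standard facts on the single-agent problem~\eqref{e:Ja}.

\begin{lemma}
\label{l:frozen}
The following hold.
\begin{itemize}
\item[$(a)$] For $x$ in a bounded set, $J_a(t,x)$ and $\nabla J_a(t,x)$ are bounded and Lipschitz in $(t,x,a)$, with the $L^1$ distance on $\K$. Along a trajectory $\xi$ of $a$, the curve $q(t):=\nabla J_a(t,\xi(t))$ solves
\begin{equation}
\label{e:adj}
\dot q=-\nabla_xf(\xi,\Psi_t,a)^\top q-\nabla\ell(t,\xi),\qquad q(T)=\nabla g(\xi(T)).
\end{equation}
In particular $P_t=\nabla J_{U^*}(t,X_t)$. The function $V$ is locally Lipschitz, and $V(t,\cdot)$ satisfies the assumptions of Lemma~\ref{l:sc} on each ball, uniformly in $t$.
\item[$(b)$] The sets $\cO(t,x)$ are nonempty. If $(t_k,x_k)\to(t,x)$ and $a_k\in\cO(t_k,x_k)$ converge weakly to $a$, then $a\in\cO(t,x)$ and the trajectories converge uniformly. There is a Borel map $\fp$ satisfying~\eqref{e:sel}.
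\item[$(c)$] Let $y$ be a Lipschitz curve, $a,u\in\K$ and $e:=\dot y-f(y,\Psi_t,u)$. For a.e.\ $t$,
\begin{equation}
\label{e:chain}
\dd J_a(t,y)+\ell(t,y)+\phi(u)=\phi(u)-\phi(a)+\big\langle\nabla J_a(t,y),\,h(y,\Psi_t)(u-a)+e\big\rangle .
\end{equation}
More precisely, this holds for the right derivative at every $t<T$ which is a point of differentiability of $y$, a Lebesgue point of $\ell(\cdot,y(\cdot))$ and a right Lebesgue point of~$a$.
\item[$(d)$] Suppose that, for some $c\ge0$, $J_b(t,x)\ge J_a(t,x)-c\|b-a\|^2_{L^1}$ for all $b\in\K$. With $\xi$ the trajectory of $a$ through $(t,x)$ and $q$ as in $(a)$, we then have
\begin{equation}
\label{e:extremal}
a(s)=\fu(s,\xi(s),q(s))\qquad\text{for a.e.\ }s\in[t,T].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Proof of $(a)$.} By Gr\"onwall's lemma $|P|\le C$. Hence $\ell(t,\cdot)$, $g$ and their gradients are locally bounded and locally Lipschitz, uniformly in $t$. Differentiating~\eqref{e:Ja} in $x$ gives~\eqref{e:adj}, and the Lipschitz bounds follow from Gr\"onwall's lemma for $\xi$ and $q$. Lipschitz and semiconcavity bounds are preserved by taking an infimum.

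\textit{Proof of $(b)$.} The set $\K$ is weakly compact in $L^2$. The equations for $\xi$ and $q$ are affine in $a$, so their solutions converge uniformly when $(t_k,x_k)\to(t,x)$ and $a_k\rightharpoonup a$. As $\phi$ is convex, $J$ is lower semicontinuous along such sequences. Together with the continuity of $V$, this proves the first two claims. It also shows that the set-valued map in~\eqref{e:sel} has a closed graph. Being locally bounded, it has a Borel selection by the Kuratowski--Ryll-Nardzewski theorem.

\textit{Proof of $(c)$.} Let $t$ be as in the statement and let $\xi$ be the trajectory of $a$ through $(t,y(t))$. As $\theta\searrow0$,
\begin{align*}
J_a(t+\theta,\xi(t+\theta))-J_a(t,y(t))&=-\theta\big(\ell(t,y(t))+\phi(a(t))\big)+o(\theta),\\
y(t+\theta)-\xi(t+\theta)&=\theta\big(h(y(t),\Psi_t)(u(t)-a(t))+e(t)\big)+o(\theta).
\end{align*}
We conclude by the continuity of $\nabla J_a$.

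\textit{Proof of $(d)$.} Let $\hat a:=\fu(\cdot,\xi,q)$. Take $b=\hat a$ on an interval $I\subseteq[t,T]$ and $b=a$ elsewhere. Integrate~\eqref{e:chain} with $u=b$ along the trajectory of $b$, which is within $C|I|$ of $\xi$. We get
\[
J_b(t,x)-J_a(t,x)=\int_I\big(\phi(\hat a)-\phi(a)+\langle q,h(\xi,\Psi_s)(\hat a-a)\rangle\big)\di s+O(|I|^2).
\]
The integrand is nonpositive, and vanishes only where $a=\hat a$. Dividing by $|I|$ and applying the Lebesgue differentiation theorem, we obtain~\eqref{e:extremal}.
\end{proof}

Whenever~\eqref{e:extremal} holds, and in particular for $a\in\cO(t,x)$, we choose the representative of $a$ for which it holds at every $s\in[t,T]$. This representative is $C$-Lipschitz on $[t,T]$.

The second lemma shows that the single-agent costs describe $\cJ$ up to a quadratic error. The error is the square of an $L^1$ distance, so a small fraction of the agents may change their controls by a large amount. We denote by $\cJ_{t_0}$ the cost over $[t_0,T]$.

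\begin{lemma}
\label{l:exp}
Let $(Y,U)$ be a process on $[t_0,T]$, on the same space as $(X,U^*)$, with $Y_{t_0}\in B_R$. Set $D:=\E\big[|Y_{t_0}-X_{t_0}|+\|U-U^*\|_{L^1(t_0,T)}\big]$. Then
\[
\Big|\cJ_{t_0}(Y,U)-\cJ_{t_0}(X,U^*)-\E\big[J_U(t_0,Y_{t_0})-J_{U^*}(t_0,X_{t_0})\big]\Big|\le CD^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_t$ be the law of $Y_t$. As in~\eqref{e:open}, $W_1(\psi_t,\Psi_t)\le\E|Y_t-X_t|\le CD$. Hence $e_t:=f(Y_t,\psi_t,U_t)-f(Y_t,\Psi_t,U_t)$ satisfies $|e_t|\le CD$ pointwise, and $\E|\nabla J_U(t,Y_t)-P_t|\le CD$ by Lemma~\ref{l:frozen}$(a)$. We integrate~\eqref{e:chain} with $y=Y$, $a=u=U$, and then with $y=X$, $a=u=U^*$. Subtracting and taking expectations gives
\begin{multline*}
\E\Big[\int_{t_0}^T\big(\ell(t,Y_t)-\ell(t,X_t)+\phi(U_t)-\phi(U^*_t)-\langle P_t,e_t\rangle\big)\di t+g(Y_T)-g(X_T)\Big]\\
=\E\big[J_U(t_0,Y_{t_0})-J_{U^*}(t_0,X_{t_0})\big]+O(D^2).
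\end{multline*}
Set $e^*_t:=f(X_t,\psi_t,U^*_t)-f(X_t,\Psi_t,U^*_t)$. By~\eqref{e:tay1} and the definitions of $\ell$ and $g$,
\begin{align*}
\E[\ell(t,Y_t)-\ell(t,X_t)]&=L(\psi_t)-L(\Psi_t)+\E\langle P_t,e^*_t\rangle+O(D^2),\\
\E[g(Y_T)-g(X_T)]&=G(\psi_T)-G(\Psi_T)+O(D^2).
\end{align*}
Finally, \eqref{e:tay2} gives $|e_t-e^*_t|\le CD(|Y_t-X_t|+|U_t-U^*_t|)$, so that $\E\int_{t_0}^T|e_t-e_t^*|\di t\le CD^2$.
\end{proof}

The third lemma produces the exponent $\frac13$.

\begin{lemma}
\label{l:pair}
For $i=1,2$ let $\xi_i$ be a trajectory of $a_i$ with $\xi_i(0)\in B_{R_0}$, let $q_i$ solve the corresponding equation~\eqref{e:adj}, and let~\eqref{e:extremal} hold on $[0,T]$. Assume that
\begin{equation}
\label{e:onesided}
Q:=\langle q_1-q_2,\xi_1-\xi_2\rangle\le C|\xi_1-\xi_2|^2\qquad\text{on }[0,T].
\end{equation}
Then, for $0<s\le t\le T$,
\[
|a_1(t)-a_2(s)|\le C\Big(\frac{|\xi_1(t)-\xi_2(s)|+t-s}{t}\Big)^{1/3}.
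\]
\end{lemma}

\begin{proof}
Since $\xi_2$ and $a_2$ are Lipschitz, it is enough to take $s=t$. Write $\bar\xi:=\xi_1-\xi_2$ and $\bar a:=a_1-a_2$, and omit the argument $\Psi$. We have $\nabla_xf(\xi_i,a_i)\bar\xi=f(\xi_1,a_i)-f(\xi_2,a_i)+O(|\bar\xi|^2)$. Therefore
\begin{align*}
\dot Q&=\langle q_1-q_2,f(\xi_1,a_1)-f(\xi_2,a_2)\rangle-\langle q_1,f(\xi_1,a_1)-f(\xi_2,a_1)\rangle\\
&\qquad+\langle q_2,f(\xi_1,a_2)-f(\xi_2,a_2)\rangle+O(|\bar\xi|^2)\\
&=\langle h(\xi_2)^\top q_1-h(\xi_1)^\top q_2,\bar a\rangle+O(|\bar\xi|^2)\\
&=\langle h(\xi_1)^\top q_1-h(\xi_2)^\top q_2,\bar a\rangle+O(|\bar\xi||\bar a|+|\bar\xi|^2)\le-\frac\lambda2|\bar a|^2+C|\bar\xi|^2,
\end{align*}
where we used~\eqref{e:mono} and Young's inequality.

Let $\delta:=|\bar\xi(t)|$, $\theta\in(0,t]$ and $A:=\int_{t-\theta}^t|\bar a|^2$. By Gr\"onwall's lemma, $|\bar\xi|^2\le C(\delta^2+\theta A)$ on $[t-\theta,t]$. We integrate the inequality above, using~\eqref{e:onesided} at time $t-\theta$ and $|Q(t)|\le C\delta$. This gives
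\[
\frac\lambda2A\le Q(t-\theta)-Q(t)+C(\delta^2+\theta A)\le C\delta+C\theta A .
\]
So there is $c\in(0,1]$, depending only on the data, such that $A\le C\delta$ whenever $\theta\le ct$. As $\bar a$ is Lipschitz,
\[
|\bar a(t)|\le(A/\theta)^{1/2}+C\theta\le C(\delta/\theta)^{1/2}+C\theta\qquad\text{for }0<\theta\le ct .
\]
If $0<\delta\le t$ we choose $\theta=ct(\delta/t)^{1/3}$, and if $\delta=0$ we let $\theta\to0$. If $\delta>t$ the claim follows from the boundedness of $K$.
\end{proof}

From now on, unless stated otherwise, $(X,U^*)$ is the process associated with the minimizer $(\Psi,\wo)$. The next lemma is the usual passage from a mean field control problem to a game, cf.~\cite{LL,BC}.

\begin{lemma}
\label{l:agent}
Almost surely, $U^*\in\cO(0,X_0)$. Moreover, if $a\in\cO(0,x)$ has trajectory $\xi$, then $a\in\cO(t,\xi(t))$ and $a(t)=\ws(t,\xi(t))$ for every $t\in(0,T]$.
\end{lemma}

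\begin{proof}
Fix $b\in\K$ and let $E:=\{J_b(0,X_0)<J_{U^*}(0,X_0)\}$. On $\Omega\times[0,1]$ consider the process with $Y_0=X_0$, with control $b$ on $E\times[0,\eps]$ and $U^*$ elsewhere. Its cost is at least $\cJ(X,U^*)$, so Lemma~\ref{l:exp} yields
\[
0\le\eps\,\E\big[\mathbf 1_E\,(J_b(0,X_0)-J_{U^*}(0,X_0))\big]+C\eps^2 .
\]
Letting $\eps\to0$ we find $\PP(E)=0$. The first claim follows by letting $b$ range over a countable dense subset of $\K$.

That $a\in\cO(t,\xi(t))$ is the dynamic programming principle. Choose $b\in\cO(t,\xi(t))$ with $\nabla J_b(t,\xi(t))=\fp(t,\xi(t))$, and redefine $b:=a$ on $[0,t)$. Then $b\in\cO(0,x)$. The continuous representatives of $a$ and $b$ agree on $[0,t)$, hence at $t$. By~\eqref{e:extremal}, $b(t)=\ws(t,\xi(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
\textit{Proof of $(a)$.} By Lemma~\ref{l:agent}, almost surely $\wo(t,X_t)=U^*_t=\ws(t,X_t)$ for a.e.\ $t$. So $\wo=\ws$ $\Psi$-almost everywhere. By Lemma~\ref{l:agent} and Lemma~\ref{l:frozen}$(b)$, there are controls $a_i\in\cO(0,\xi_i(0))$, with $\xi_i(0)\in B_{R_0}$, whose trajectories satisfy $\xi_1(t)=x$ and $\xi_2(s)=y$. At every time,
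\[
V(\cdot,\xi_2)\le J_{a_1}(\cdot,\xi_2)\le V(\cdot,\xi_1)+\langle q_1,\xi_2-\xi_1\rangle+C|\xi_1-\xi_2|^2 .
\]
Adding the symmetric inequality gives~\eqref{e:onesided}. Since $a_1(t)=\ws(t,x)$ and $a_2(s)=\ws(s,y)$, Lemma~\ref{l:pair} gives~\eqref{e:holder}.

\textit{Proof of $(b)$.} We apply Lemmas~\ref{l:frozen}--\ref{l:pair} to the process $(X,U^*)=(\boldsymbol x^N,\boldsymbol u^N)$ on $\{1,\dots,N\}$, dropping the superscript $N$. Replacing only $u_i$ by $b\in\K$, Lemma~\ref{l:exp} gives
\[
0\le\frac1N\big(J_b(0,x_i(0))-J_{u_i}(0,x_i(0))\big)+\frac{C}{N^2}\|b-u_i\|_{L^1}^2 .
\]
Thus $u_i$ satisfies~\eqref{e:extremal}, with $q_i:=\nabla J_{u_i}(\cdot,x_i)$. Now fix $t$ and $i\neq j$. Exchange the positions of the particles $i$ and $j$ at time $t$, and keep all controls on $[t,T]$. Up to relabeling, this is a competitor starting from $\boldsymbol x(t)$, so it cannot decrease $\cJ_t$. By Lemma~\ref{l:exp} and a Taylor expansion of $J_{u_i}$ and $J_{u_j}$, at time $t$ we have
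\[
0\le\frac1N\big(-\langle q_i-q_j,x_i-x_j\rangle+C|x_i-x_j|^2\big)+\frac C{N^2}|x_i-x_j|^2 .
\]
This is~\eqref{e:onesided} with a constant independent of $N$, and Lemma~\ref{l:pair} applies.

\textit{Proof of $(c)$.} By $(b)$, the map $(t,x_i^N(t))\mapsto t\,u^N_i(t)$ is well defined and $\frac13$-H\"older continuous on the union of the graphs of the trajectories, uniformly in $N$. Extend its components to $[0,T]\times\R^d$ with the same constant. By the Ascoli--Arzel\`a theorem, a subsequence of the extensions converges locally uniformly to some $z$. Let $\bar\wo(t,x)$ be the projection of $z(t,x)/t$ onto $K$. The stated convergence follows. Testing against functions with compact support in $(0,T]\times\R^d$, we obtain $\wo\Psi=\bar\wo\Psi$.
\end{proof}

We turn to the closed loop. Let $\kappa_r$ be defined by~\eqref{e:kappa} for the function $V(0,\cdot)$. The following pointwise estimate is the core of the paper. Observe that it involves the irregularity of $V$ only at the initial time.

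\begin{lemma}
\label{l:key}
There is $M\ge1$, depending only on the data, with the following property. Let $y$ be a path of any process, let $\tau\in[0,T]$, and set
\[
u(t):=\ws\big(\sigma(t),y(\sigma(t))\big),\qquad e(t):=\dot y(t)-f(y(t),\Psi_t,u(t)).
\]
Let $x\in B_{R_0}$, let $a\in\cO(0,x)$ have trajectory $\xi$, and put
\[
\eps(t):=|y(0)-x|+\tau+\int_0^t|e|\di s,\qquad\mathcal E:=J_u(0,y(0))-V(0,y(0)).
\]
Then $\mathcal E\le C\eps(T)$. Moreover, for $\bar t\in[0,T]$ and $r\in(0,1]$,
\begin{align}
\sup_{[0,\bar t]}\big(|y-\xi|+|u-a|\big)&\le C\big(r+\kappa_r(x)\big)&&\text{if }r\ge M\eps(\bar t),\label{e:key1}\\
\mathcal E&\le Cr\big(r+\kappa_r(x)\big)&&\text{if }r\ge M\eps(T).\label{e:key2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\bar t$ and write $\eps:=\eps(\bar t)$. Set $p(t):=\fp(\sigma(t),y(\sigma(t)))$, $\pi(t):=\nabla J_a(t,\xi(t))$ and
\[
\rho(s):=\sup_{[0,s]}\big(|y-\xi|+|p-\pi|+|u-a|\big).
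\]
Both $\rho$ and $\eps$ are bounded by $C$. In Steps 1--3, $s\le\bar t$ is a sampling time, that is, $\sigma(s)=s$.

\textit{Step 1: the value along $y$.} We claim that
\begin{equation}
\label{e:step1}
V(s,y(s))-V(0,y(0))+\int_0^s\big(\ell(t,y)+\phi(u)\big)\di t\le\int_0^s\langle p,e\rangle\di t+C\eps^2 .
\end{equation}
Let first $\tau=0$. Take $t<T$ at which the Lipschitz functions $y$ and $V(\cdot,y(\cdot))$ are differentiable, and which is a Lebesgue point of $\ell(\cdot,y(\cdot))$. Choose $b\in\cO(t,y(t))$ with $\nabla J_b(t,y(t))=p(t)$. Then $b$ is continuous on $[t,T]$ and $b(t)=u(t)$, by~\eqref{e:extremal}. Since $V\le J_b$ with equality at $(t,y(t))$, formula~\eqref{e:chain} gives $\dd V(t,y)+\ell(t,y)+\phi(u)\le\langle p,e\rangle$ at $t$. Integrating, we get~\eqref{e:step1}.

Let now $\tau>0$, and let $t'<t''\le s$ be consecutive sampling times. Choose $b\in\cO(t',y(t'))$ with $\nabla J_b(t',y(t'))=p(t')$. On $[t',t'')$ we have $|\nabla J_b(t,y)-p|\le C\tau$. Moreover $u=\Theta(\zeta')$, where $\zeta':=-h(y(t'),\Psi_{t'})^\top p(t')$ is within $C\tau$ of $\zeta:=-h(y,\Psi_t)^\top\nabla J_b(t,y)$. By~\eqref{e:chain} and~\eqref{e:gap},
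\[
\dd J_b(t,y)+\ell(t,y)+\phi(u)\le\langle p,e\rangle+C\tau^2+C\tau|e|\qquad\text{a.e.\ in }[t',t''] .
\]
We integrate, use $V\le J_b$ with equality at $(t',y(t'))$, and sum over the sampling intervals. This gives~\eqref{e:step1}.

\textit{Step 2: a competitor at time zero.} Choose $b\in\cO(s,y(s))$ with $\nabla J_b(s,y(s))=p(s)$, and redefine $b:=u$ on $[0,s)$. Let $z$ be the trajectory of $b$ through $(s,y(s))$, and $q(t):=\nabla J_b(t,z(t))$. Then $q(s)=p(s)$, and $|z-y|\le C\eps$ on $[0,s]$ by Gr\"onwall's lemma. Both $q$ and $\pi$ solve equations of the form~\eqref{e:adj}, so
\[
|\dot q-\dot\pi|\le C\big(|q-\pi|+|z-\xi|+|u-a|\big)\le C\big(|q-\pi|+\rho(t)+\eps\big)\qquad\text{a.e.\ in }[0,s].
\]
Applying Gr\"onwall's lemma backward from $s$ and forward from $0$, we obtain
\begin{align}
\sup_{[0,s]}|q-\pi|&\le C(\rho(s)+\eps),\label{e:back}\\
|p(s)-\pi(s)|&\le C\Big(|q(0)-\pi(0)|+\eps+\int_0^s\rho\di t\Big).\label{e:forw}
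\end{align}
Since $b=u$ on $[0,s)$ and $J_b(s,y(s))=V(s,y(s))$, formula~\eqref{e:chain} gives
\[
V(s,y(s))-J_b(0,y(0))+\int_0^s\big(\ell(t,y)+\phi(u)\big)\di t=\int_0^s\langle\nabla J_b(t,y),e\rangle\di t .
\]
We subtract this from~\eqref{e:step1}. As $|p-\nabla J_b(t,y)|\le|p-\pi|+|\pi-q|+C\eps$, estimate~\eqref{e:back} yields
\begin{equation}
\label{e:step2}
J_b(0,y(0))-V(0,y(0))\le\int_0^s\langle p-\nabla J_b(t,y),e\rangle\di t+C\eps^2\le C\eps\,(\rho(s)+\eps).
\end{equation}
The factor $\rho(s)$ in this bound will allow us to work at a scale of order $\eps$.

\textit{Step 3: the initial costate of the competitor.} Let $F:=J_b(0,\cdot)-J_a(0,\cdot)$. Since $|z(0)-x|\le C\eps$,
\begin{equation}
\label{e:gradF}
|\nabla F(x)-(q(0)-\pi(0))|\le C\eps .
\end{equation}
By~\eqref{e:back}, $|\nabla F|\le C(\rho(s)+\eps)$ on the segment from $x$ to $y(0)$, whose length is at most $\eps$. Using $J_a\ge V$ and~\eqref{e:step2} to bound $F(y(0))$, we deduce that $F(x)\le C\eps(\rho(s)+\eps)$. Recall that $J_a(0,x)=V(0,x)$. For $|\eta|=r$ we therefore have
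\begin{align*}
V(0,x-\eta)+V(0,x+\eta)&\le J_b(0,x-\eta)+J_a(0,x+\eta)\\
&\le2V(0,x)+F(x)-\langle\nabla F(x),\eta\rangle+Cr^2 .
\end{align*}
Choosing $\eta$ in the direction of $\nabla F(x)$, we find
\begin{equation}
\label{e:step3}
|\nabla F(x)|\le\kappa_r(x)+Cr+C\,\frac\eps r\,(\rho(s)+\eps).
\end{equation}

\textit{Step 4: conclusion.} Let $r\ge\eps$, and let now $s\le\bar t$ be arbitrary. We apply \eqref{e:forw}, \eqref{e:gradF} and~\eqref{e:step3} at the sampling time $\sigma(s)$. Since $p(s)=p(\sigma(s))$ and $\pi$ is Lipschitz, we get
\[
|p(s)-\pi(s)|\le C\Big(r+\kappa_r(x)+\frac\eps r\,\rho(s)+\int_0^s\rho\di t\Big).
\]
The state equations give $|y(s)-\xi(s)|\le\eps+C\int_0^s\rho\di t$. By~\eqref{e:extremal} and the Lipschitz continuity of $\fu$, we have $|u-a|\le C(\tau+|y-\xi|+|p-\pi|)$. As $\rho$ is nondecreasing, there is $C_0\ge1$, depending only on the data, such that
\[
\rho(s)\le C_0\Big(r+\kappa_r(x)+\frac\eps r\,\rho(s)+\int_0^s\rho\di t\Big)\qquad\text{for every }s\le\bar t .
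\]
Let $M:=2C_0$. If $r\ge M\eps$, the third term is absorbed in the left-hand side. Gr\"onwall's lemma then gives $\rho(\bar t)\le C(r+\kappa_r(x))$, which implies~\eqref{e:key1}. Finally, for $s=\bar t=T$ we have $b=u$, and~\eqref{e:step2} reads $\mathcal E\le C\eps(T)(\rho(T)+\eps(T))$. Both bounds on $\mathcal E$ follow.
\end{proof}

We now average this estimate over the agents. Under \Hinf, Lemma~\ref{l:sc} gives
\begin{equation}
\label{e:avg}
\E\,\kappa_r(X_0)\le Cr\qquad\text{for every }r\in(0,1].
\end{equation}
In the next statement $(X,U^*)$ may be realized on an extension of the original probability space. This does not change $\ell$, $g$ or $\ws$.

\begin{proposition}
\label{p:stab}
Assume \Hinf. Let $(Y,U)$ be a process on the same space as $(X,U^*)$, let $\tau\in[0,T]$, and set
\[
\bar U_t:=\ws(\sigma(t),Y_{\sigma(t)}),\qquad Z_t:=|Y_0-X_0|+\int_0^t|U_s-\bar U_s|\di s .
\]
Then, for every $T'\le T$ and $\theta>0$,
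\begin{equation}
\label{e:stab1}
D(T'):=\E\Big[\sup_{t\le T'}|Y_t-X_t|+\int_0^{T'}|\bar U_t-U^*_t|\di t\Big]\le C\big(\theta+\PP(Z_{T'}>\theta)+\tau\big).
\end{equation}
Moreover,
\begin{equation}
\label{e:stab2}
\cJ(Y,U)\le\cF(\Psi,\wo)+C\big(\E Z_T+\tau^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:agent}, we may apply Lemma~\ref{l:key} almost surely with $y=Y$, $u=\bar U$, $x=X_0$ and $a=U^*$. If $\psi_t$ is the law of $Y_t$, then
\[
|e(t)|=|f(Y_t,\psi_t,U_t)-f(Y_t,\Psi_t,\bar U_t)|\le C\big(D(t)+|U_t-\bar U_t|\big).
\]
Hence there is a constant $C_1$ such that
\begin{equation}
\label{e:epsbound}
M\eps(t)\le C_1\Big(Z_t+\tau+\int_0^tD\di s\Big).
\end{equation}
Let $t\le T'$, and consider the deterministic number $r(t):=C_1(\theta+\tau+\int_0^tD\di s)$. If $r(t)\le1$, we use~\eqref{e:key1} on $\{Z_{T'}\le\theta\}$ and boundedness on its complement. By~\eqref{e:avg},
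\[
D(t)\le C\,\PP(Z_{T'}>\theta)+Cr(t).
\]
If $r(t)>1$ this is trivially true. Gr\"onwall's lemma gives~\eqref{e:stab1}.

Now take $T'=T$ and any $\theta>(\E Z_T)^{1/2}+\tau$. By Markov's inequality $\PP(Z_T>\theta)\le\theta$, so $D(T)\le C\theta$ and $r:=r(T)\le C\theta$. We claim that $\E\,\mathcal E\le C\theta^2$. This is trivial if $r>1$. Otherwise, on $\{Z_T>\theta\}$ we have $\mathcal E\le C\eps(T)\le CZ_T$ by~\eqref{e:epsbound}, while~\eqref{e:key2} applies on $\{Z_T\le\theta\}$. By~\eqref{e:avg}, $\E\,\mathcal E\le C\E Z_T+Cr^2\le C\theta^2$, as claimed.

Since $J_{U^*}(0,X_0)=V(0,X_0)$, the Lipschitz bounds on $J$ and $V$ give
\[
J_U(0,Y_0)-J_{U^*}(0,X_0)\le\mathcal E+CZ_T .
\]
By Lemma~\ref{l:exp} and the boundedness of $Z_T$,
\[
\cJ(Y,U)-\cJ(X,U^*)\le\E\,\mathcal E+C\E Z_T+C\big(\E Z_T+D(T)\big)^2\le C\theta^2 .
\]
Letting $\theta$ decrease to $(\E Z_T)^{1/2}+\tau$, we obtain~\eqref{e:stab2}.
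\end{proof}

We can now prove the remaining results.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The curve $\Psi$ solves~\eqref{e:closed} by Theorem~\ref{t:reg}$(a)$. Given $\psi$, the superposition principle provides a process with laws $\psi_t$ and with $U_t=\ws(t,Y_t)$ on $[0,T']$. We continue it up to time $T$ with a constant control. Let $\gamma\in\Gamma(\hat\Psi_0,\psi_0)$. Disintegrating with respect to the initial states, we realize $X$ and $Y$ on one probability space in such a way that $(X_0,Y_0)$ has law $\gamma$. We apply Proposition~\ref{p:stab} with $\tau=0$, so that $Z_{T'}=|Y_0-X_0|$. Taking the infimum over $\theta$ and $\gamma$ in~\eqref{e:stab1} gives~\eqref{e:dob}. If $T'=T$ and $\gamma$ is optimal for $W_1$, \eqref{e:stab2} gives the upper bound in~\eqref{e:cost}.

For the lower bound, let $(Y,U)$ be any process, with initial law $\psi_0$. On an extension of its space, take $Y'_0$ with law $\hat\Psi_0$ and $\E|Y'_0-Y_0|=W_1(\psi_0,\hat\Psi_0)$. Let $Y'$ start from $Y_0'$ with the same control $U$. Then $\cJ(Y',U)\ge\cF(\Psi,\wo)$, and~\eqref{e:open} yields
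\begin{equation}
\label{e:lower}
\cJ(Y,U)\ge\cF(\Psi,\wo)-C\,W_1(\psi_0,\hat\Psi_0).
\end{equation}
This completes the proof of~\eqref{e:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:part}]
\textit{Proof of $(a)$.} We regard $(\boldsymbol y,\boldsymbol u)$ as a process and couple it with $X$ as in the previous proof. Now $U=\bar U$, so $Z_T=|Y_0-X_0|$. The first estimate follows from~\eqref{e:stab1}. The second follows from~\eqref{e:stab2}, together with~\eqref{e:lower} applied to all competitors in~\eqref{e:PN}.

\textit{Proof of $(b)$.} Let $\bar\psi_t:=\frac1N\sum_i\delta_{X^i_t}$, and define
\[
S_t:=\max_F\sup_{x\in B_R}|F(x,\bar\psi_t)-F(x,\Psi_t)|,\qquad A:=\sup_{r}\Big|\frac1N\sum_{i=1}^N\kappa_r(X^i_0)-\E\kappa_r(X_0)\Big|,
\]
where $F$ ranges over the entries of $v$ and $h$, and $r$ over the dyadic numbers $1,\frac12,\frac14,\dots$ Since $\kappa_r\le C$, estimate~\eqref{e:avg} gives $\E A^2\le\sum_rCr/N\le C/N$.

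We claim that $\E S_t\le CN^{-1/2}$. Let $\Phi(x):=F(x,\bar\psi_t)-\E F(x,\bar\psi_t)$. Changing one of the $X^i$ changes $\Phi(x)$ and $\nabla\Phi(x)$ by at most $C/N$. By the bounded differences inequality~\cite{McD}, each component of these centered variables exceeds $s$ in absolute value with probability at most $2e^{-Ns^2/C}$. Hence, by Morrey's inequality,
\[
\E\sup_{B_R}|\Phi|^{d+1}\le C\int_{B_R}\E\big[|\Phi|^{d+1}+|\nabla\Phi|^{d+1}\big]\di x\le CN^{-(d+1)/2}.
\]
It remains to estimate the bias. Let $X'$ be one more independent copy of $X$. Put $\mu_\theta:=\Psi_t+\theta(\bar\psi_t-\Psi_t)$, and let $\mu'_\theta$ be the same measure with $X^1$ replaced by $X'$. By~\eqref{e:flat} and exchangeability,
\[
\E F(x,\bar\psi_t)-F(x,\Psi_t)=\int_0^1\E\big[\partial_\psi F(x,\mu_\theta,X^1_t)-\partial_\psi F(x,\mu'_\theta,X^1_t)\big]\di\theta .
\]
This is $O(1/N)$ uniformly on $B_R$, since $W_1(\mu_\theta,\mu'_\theta)\le C/N$. The claim is proved.

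Set $D_N(t):=\frac1N\sum_i\sup_{s\le t}|y_i(s)-X^i_s|$, and apply Lemma~\ref{l:key} to each pair $y_i$, $X^i$. The disturbances satisfy
\[
|e_i(t)|=|f(y_i,\psi^N_t,u_i)-f(y_i,\Psi_t,u_i)|\le C(D_N(t)+S_t).
\]
So $M\eps_i(t)\le\bar r(t):=C_2\big(\tau+\int_0^t(D_N+S)\di s\big)$ for every $i$, with a suitable constant $C_2$. If $\bar r(t)\le1$, we use~\eqref{e:key1} with a dyadic $r\in[\bar r(t),2\bar r(t)]$, $r\le 1$, and obtain $D_N(t)\le C(\bar r(t)+A)$ from~\eqref{e:avg}. If $\bar r(t)>1$ this is trivial. By Gr\"onwall's lemma, $D_N(T)\le C(\tau+A+\int_0^TS_t\di t)$. We conclude by taking expectations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lav}]
For $\delta\in(0,1)$, let $V^\delta(t,\cdot)$ and $\Theta^\delta$ be standard mollifications of $V(t,\cdot)$ and $\Theta$ at scale $\delta$. Fix a smooth cutoff $\chi$ equal to $1$ on $B_{R+1}$, and set
\[
\omega^\delta(t,x):=\Theta^\delta\big(-\chi(x)\,\alpha(x,\Psi_t)\nabla V^\delta(t,x)\big)\in K .
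\]
This field is $C^1$ and $(C/\delta)$-Lipschitz in $x$. The map $\Theta$ is the gradient of the convex function $\zeta\mapsto\max_K\{\langle\zeta,u\rangle-\phi(u)\}$, so $\nabla\Theta^\delta$ is symmetric and $0\le\nabla\Theta^\delta\le\lambda^{-1}\mathrm{Id}$. On $B_R$ we have $\nabla^2V^\delta\le C\,\mathrm{Id}$. Since $\alpha\ge0$,
\[
\dv\omega^\delta=-\mathrm{tr}\big(\nabla\Theta^\delta\,(\alpha\nabla^2V^\delta+\nabla V^\delta\otimes\nabla\alpha)\big)\ge-C\qquad\text{on }B_R .
\]
Let $Y$ solve $\dot Y_t=f(Y_t,\psi_t,\omega^\delta(t,Y_t))$ with $Y_0=X_0$, where $\psi_t$ is the law of $Y_t$. Using $\alpha\ge0$ again, the velocity field has divergence at least $-C$ on $B_R$. By Liouville's formula and \Hinf, $\psi_t\le C\mathcal L^d$. In Proposition~\ref{p:stab} with $\tau=0$ we therefore have
\[
\E Z_T\le C\int_0^T\!\!\int_{B_R}|\omega^\delta-\ws|\di x\di t\le C\delta+C\int_0^T\|\nabla V^\delta-\nabla V\|_{L^1(B_R)}\di t\le C\delta,
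\]
where the last step uses the bound on $|D^2V|$ from Lemma~\ref{l:sc}. By~\eqref{e:stab2}, $\cF(\psi,\omega^\delta)\le\cF(\Psi,\wo)+C\delta$. This proves the claim for $\Lambda$ larger than a constant. For smaller $\Lambda$, a constant control suffices.
\end{proof}

\section{Sharpness of the results}
\label{s:sharp}

In this section we show that the exponent in Theorem~\ref{t:reg} cannot be improved, and that \Hinf\ cannot be relaxed to an $L^p$ bound in Theorem~\ref{t:main}. In both examples $d=n=2$, $x=(x_1,x_2)$, $\phi(u)=\frac12|u|^2$, and $h$ is a nonnegative multiple of the identity.

\subsection{The H\"older exponent}
\label{s:ex1}

\begin{proposition}
There is a problem satisfying \HH\ and \Hinf, with smooth $v$, $h$, $L$, $G$, whose optimal control is unique and has the following property. For every $s\in(0,1]$ there are $x,y\in\supp(\Psi_{1+s})$ with $|x-y|=s^3/3$ and $|\ws(1+s,x)-\ws(1+s,y)|=s$.
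\end{proposition}

\begin{proof}
Let $T=2$, $K=[0,1]^2$, $v(x)=(0,x_1)$, $h=\mathrm{Id}$, $L=0$ and $G(\psi)=\int\gamma(x_2-x_1)\di\psi$. Here $\gamma$ is smooth and $\gamma(r)\ge\min\{0,r\}$, with equality for $|r|\ge\frac16$. Let $\hat\Psi_0$ be uniform on the unit disc centered at $(0,\frac16)$. The agents do not interact, so a process is optimal exactly when almost every agent minimizes its own cost.

Along a trajectory, $\zeta(t):=x_2(t)-(t-1)x_1(t)$ satisfies $\dot\zeta=u_2-(t-1)u_1$. The cost of the agent is $\frac12\int|u|^2+\gamma(\zeta(2))$, which is at least
\[
\min\Big\{\int_0^2\tfrac12|u|^2\di t,\ \ \zeta(0)+\int_0^2\big(\tfrac12|u|^2+u_2-(t-1)u_1\big)\di t\Big\}.
\]
The first expression is minimized only by $u=0$, with value $0$. The second is minimized only by $\hat u(t):=((t-1)_+,0)$, with value $\zeta(0)-\frac16$. If $\zeta(0)\ge\frac16$, the control $0$ attains the lower bound. If $\zeta(0)\le\frac16$, the control $\hat u$ attains it, because it gives $\zeta(2)=\zeta(0)-\frac13\le-\frac16$. In particular, the optimal control is unique when $\zeta(0)\ne\frac16$.

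The points $(0,\frac16)$ and $(-\frac{s^2}2,\frac16+\frac{s^2}2)$ lie inside the disc, on the line $\zeta(0)=\frac16$. We apply the control $0$ to the first and $\hat u$ to the second. Both trajectories are optimal, and both are limits of trajectories starting from the corresponding open half-disc. At time $1+s$ they reach
\[
x=\big(0,\tfrac16\big)\in\supp(\Psi_{1+s}),\qquad y=\big(0,\tfrac16-\tfrac{s^3}3\big)\in\supp(\Psi_{1+s}).
\]
By Lemma~\ref{l:agent}, $\ws(1+s,x)=(0,0)$ and $\ws(1+s,y)=(s,0)$.
\end{proof}

Thus no exponent larger than $\frac13$ is possible near the interior time $t=1$. Moreover, the Lipschitz constant of the control on $\supp(\Psi_{1+s})$ is at least $3s^{-2}$, which is not integrable in time.

\subsection{Nonuniqueness for unbounded densities}
\label{s:ex2}

In the next example a small drift of the barycenter pushes some agents across a discontinuity of the feedback. Their controls then reinforce the drift. If the density is unbounded near the discontinuity, this mechanism can start from zero.

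\begin{proposition}
For every $p\in[1,\infty)$ there are a problem satisfying \HH, with an initial density in $L^p$, and a minimizer $(\Psi,\wo)$, such that on some interval $[0,t_*]$ equation~\eqref{e:closed} has a solution $\psi$ with $\psi_0=\hat\Psi_0$ and $\psi_t\ne\Psi_t$ for all $t\in(0,t_*]$.
\end{proposition}

\begin{proof}
Fix $\beta\in(0,1/p)$, and let $\hat\Psi_0$ have density $(1-\beta)|x_1|^{-\beta}$ on $[-1,1]\times[-\frac12,0]$. Set $k(s):=s_+^2(\frac12-s)_+^2$ and $I:=\int_\R k^2$. Let $\gamma$ be smooth and even, with $\gamma(r)\ge-|r|$ and equality for $|r|\ge I/2$. Writing $m(\psi):=\int x_1\di\psi$, we take $T=1$, $K=[-1,1]\times\{0\}$ and
\[
v=(m(\psi),1),\qquad h=k(x_2)\,\mathrm{Id},\qquad L=\Lambda\,m(\psi)^2,\qquad G=\Lambda\,m(\psi)^2+\int\gamma(x_1)\di\psi,
\]
where $\Lambda$ is a large constant.

\textit{Step 1: a minimizer.} Consider a process with initial law $\hat\Psi_0$. Denote by $y_t$ and $u_t$ the first components of its state and control. The second component of the state is $t-\theta$, with $\theta\in[0,\frac12]$ random, so $k_t:=k(t-\theta)$ satisfies $\int_0^1k_t^2\di t=I$. Put $m_t:=\E y_t$ and $\bar m:=\int_0^1m_t\di t$, so that $y_1=y_0+\bar m+\int_0^1k_tu_t\di t$. Let $S\in\{\pm1\}$ satisfy $Sy_1=|y_1|$, and let $B^2:=\E\int_0^1|u_t-Sk_t|^2\di t$. Using $\gamma(y_1)\ge-Sy_1$ and completing the square, we find that the cost is at least
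\[
-\frac I2-\E|y_0|+\Big(\Lambda(\bar m^2+m_1^2)+\frac12B^2-\bar m\,\E S\Big).
\]
Since $m_1=\bar m+I\,\E S+\E\int_0^1k_t(u_t-Sk_t)\di t$, we have $I|\E S|\le|m_1|+|\bar m|+\sqrt I\,B$. By Young's inequality, the bracket is nonnegative if $\Lambda$ is large in terms of $I$. The value $-\frac I2-\E|y_0|$ is attained by $u_t=k_t\sgn y_0$, for which $m_t\equiv0$. So this process defines a minimizer $(\Psi,\wo)$, with $\wo=(k(x_2)\sgn x_1,0)$ and $m(\Psi_t)=0$.

\textit{Step 2: the feedback.} We have $g(z)=\gamma(z_1)-\gamma(0)$ and $\ell(t,z)=c(t)z_1$, where $c(t)$ is the mean of the first component of $P_t$. By~\eqref{e:costate}, $\dot c=-c$, and $c(1)=0$ by symmetry. Hence $\ell=0$.

Let $t\le\frac14$, $x_2\in[t-\frac12,t]$ and $x_1\ne0$. Put $k_s:=k(x_2+s-t)$. As $k$ is symmetric about $\frac14$, we have $I':=\int_t^1k_s^2\di s\ge I/2$. Completing the square as before, with $S$ the sign of the final first coordinate,
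\[
J_a(t,x)+\gamma(0)\ge\frac12\int_t^1|a_1-Sk_s|^2\di s-\frac{I'}2-Sx_1\ge-\frac{I'}2-|x_1| .
\]
Equality holds throughout if and only if $a_1=k_s\sgn x_1$. Therefore $\ws(t,x)=(k(x_2)\sgn x_1,0)$ at all such points.

\textit{Step 3: a second solution.} Let $t_*\le\frac14$, and let $m\colon[0,t_*]\to[0,1]$ be continuous and positive for $t>0$. For an agent starting at $(y_0,-\theta)$ we solve
\[
\dot y=m(t)+k(t-\theta)^2\sgn y
\]
as follows. If $y_0>0$, then $y$ stays positive. If $y_0<0$, we use the sign $-1$ until $y$ first reaches zero, and the sign $+1$ afterwards. This is a solution for a.e.\ $t$, because $m>0$. The agent has reached zero by time $t$ if and only if
\[
|y_0|\le A_\theta(t):=\max_{0\le s\le t}\int_0^s\big(m(r)-k(r-\theta)^2\big)\di r\in\big[0,\tfrac14\big].
\]
Integrating against $\hat\Psi_0$, we see that the mean of $y(t)$ is
\[
(\mathcal Tm)(t):=\int_0^t\Big(m(s)+2\int_0^sk(s-\theta)^2A_\theta(s)^{1-\beta}\di\theta\Big)\di s .
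\]
If $\mathcal Tm=m$, then by Step~2 the laws $\psi_t$ of $(y(t),t-\theta)$ solve~\eqref{e:closed}, and $m(\psi_t)=m(t)>0$ for $t>0$. It remains to find such a fixed point.

The operator $\mathcal T$ is order preserving and continuous for uniform convergence. It maps $C([0,t_*];[0,1])$ into an equi-Lipschitz subset of itself, since $\frac14(1+2I)\le1$. Choose an integer $j$ with $\beta(j+1)>7$, and let $m^0(t):=t^j$. For this function, $A_\theta(s)\ge\theta^{j+1}/(j+1)$ when $\theta\le s$. Also, $k(r)^2\ge4^{-4}r^4$ on $[0,\frac14]$. Hence
\[
(\mathcal Tm^0)(t)\ge c\,t^{\,6+(j+1)(1-\beta)}
\]
for some $c=c(j,\beta)>0$. The exponent is smaller than $j$, so $\mathcal Tm^0\ge m^0$ on $[0,t_*]$ if $t_*$ is small. The iterates $\mathcal T^im^0$ then increase, and converge uniformly to a fixed point $m\ge m^0$.
\end{proof}

\end{document}
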